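\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\hE}{\mathbb{E}}
\newcommand{\hF}{\mathbb{F}}
\newcommand{\hL}{\mathbb{L}}
\newcommand{\hN}{\mathbb{N}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hQ}{\mathbb{Q}}
\newcommand{\hR}{\mathbb{R}}
\newcommand{\hX}{\mathbb{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cdec}{\overline{\operatorname{dec}}}
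\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\cl}{cl}

\title{\bf A Short Proof of Well-Posedness for\\ Set-Valued Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ararat, Ma and Wu on the well-posedness of {\it set-valued backward stochastic differential equations (set-valued BSDEs)} with Lipschitz generators. The geometric input is a single sequence of linear maps that selects a dense subset from every compact convex set. It turns the set-valued operations in the equation into Bochner operations on support functions, and it yields the martingale representation. The equation is then solved by one contraction estimate, and the solution has continuous paths. We treat all three forms of the equation. For the form with a stochastic integral, we show by example that uniqueness needs a condition which the original argument uses implicitly: the integral must be a convex-valued martingale.
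\end{abstract}

\noindent{\bf Keywords.} Set-valued BSDE, support function, generalized Steiner point, set-valued martingale.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H10, 60H05, 60G44, 28B20.

\section{Introduction}

Backward stochastic differential equations are a standard source of time-consistent dynamic risk measures. When a position has several components, its risk is naturally described by a set of capital allocations, and one is led to equations whose unknown is a set. With this motivation, Ararat, Ma and Wu \cite{AMW} studied the set-valued BSDE
\begin{equation}\label{BSDE1}
Y_t=\hE\Big[\xi+\int_t^T f(s,Y_s)\,ds\ \Big|\ \cF_t\Big],\qquad t\in[0,T],
\end{equation}
on a Brownian filtration, where $\xi$, $f$ and $Y$ take compact convex values in $\hR^d$. Their main result is that \eqref{BSDE1} has a unique solution when $f$ is Lipschitz for the Hausdorff distance \cite[Theorem 6.8]{AMW}. They also give versions with a martingale term and with a set-valued stochastic integral \cite[Theorems 6.11 and 6.14]{AMW}. (All such numbers refer to the arXiv text.)

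The difficulty is that sets cannot be subtracted, and that the integral and the conditional expectation in \eqref{BSDE1} are defined indirectly, through their selections. The proof in \cite{AMW} develops a calculus of Hukuhara differences. It then establishes Jensen and H\"older inequalities for the Hausdorff distance, by interchanging suprema and infima over decomposable hulls and by the Banach--Saks theorem. The Picard iterates are made measurable by a set-valued optional projection theorem and a continuity theorem for set-valued integrals, and the stochastic integral is obtained from the theory of martingale selectors. Among later works, Zhang, Gou and Huang \cite{ZGH} consider generators involving $Z$ by means of a set-valued It\^o formula. Essaky, Hassani and Rhazlane \cite{EHR} prove existence in UMD spaces for a drift that does not depend on $Y$. Ararat and Ma \cite{AM} study path regularity, using support functions as scalarizations.

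Our first goal is to prove the theorem without any of these tools. We regard a compact convex set as an element of a Banach space $\hX$, through its support function, and construct bounded linear maps $\Lambda_n\colon\hX\to\hR^d$ such that
\begin{equation}\label{key}
A=\cl\{\Lambda_nA\colon n\in\hN\}\qquad\text{for every nonempty compact convex }A\subset\hR^d.
\end{equation}
Linear maps commute with integrals and conditional expectations. Hence \eqref{key} supplies every selection we need, explicitly, and shows in a few lines that \eqref{BSDE1} is an ordinary equation in $\hX$. There the Hausdorff estimates are the triangle inequality, and the Hukuhara difference is subtraction. Apart from the theorem that gives meaning to the definitions (see \S\ref{sec:dec}), we quote nothing from set-valued measure theory.

The ingredients have a history. The embedding is due to R\aa dstr\"om \cite{Rad} and H\"ormander \cite{Hor}. It was applied to integration by Debreu \cite{Deb} and by Hiai and Umegaki \cite{HU}, so that Proposition \ref{prop:same} below is classical in substance. For its use in deterministic set differential equations, see \cite{RRW}. The maps $\Lambda_n$ are a Gaussian variant of Dentcheva's {\it generalized Steiner points} \cite{Den}, whose compatibility with Aumann integrals was exploited by Baier and Farkhi \cite{BF}. Solving a real-valued equation of type \eqref{BSDE1} by successive approximation is standard (cf.\ \cite{DE}), and the exponential weight is Bielecki's device \cite{Bie}. Our contribution is to combine these ideas into a short, complete proof. We know of no earlier proof of the theorem along these lines.

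Our second goal is to clarify uniqueness for the equation with a stochastic integral. Theorems 6.8 and 6.11 of \cite{AMW} and the existence part of Theorem 6.14 are proved here exactly as stated, with path continuity in addition. The uniqueness part of Theorem 6.14 is deduced in \cite{AMW} from Theorem 6.11. This presupposes that the integral of a competing solution is a convex-valued martingale, which \cite[Definition 6.13]{AMW} does not require. Without that condition the assertion is false (Example \ref{eg}), and we prove it with the condition.

We proceed as follows. In \S2 we prove \eqref{key}. In \S3 we identify the set-valued operations and represent set-valued martingales. In \S4 we solve the three equations.

\section{Preliminaries on Set-Valued Analysis}

\subsection{Sets as Support Functions}

Let $\sK$ be the family of nonempty compact convex subsets of $\hR^d$, with Minkowski addition and the Hausdorff distance $h$. Let $\hX$ be the space of continuous, positively homogeneous functions $\varphi\colon\hR^d\to\hR$, with norm $\|\varphi\|=\max_{|u|=1}|\varphi(u)|$. It is a copy of the space of continuous functions on the unit sphere, hence a separable Banach space.

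The support function of $A\in\sK$ is $\sigma_A(u)=\max_{a\in A}\ip{a,u}$. We use the following textbook facts \cite[\S\S1.7--1.8]{Sch}. The map $A\mapsto\sigma_A$ is a bijection from $\sK$ onto the set of subadditive elements of $\hX$, and
\[
\sigma_{A+C}=\sigma_A+\sigma_C,\qquad h(A,C)=\|\sigma_A-\sigma_C\|,\qquad
x\in A\iff \ip{x,u}\le\sigma_A(u)\ \text{ for all }u\in\hQ^d.
\]
From now on we identify $A$ with $\sigma_A$ and write $A(u)$ for $\sigma_A(u)$. Thus $\sK$ is a closed convex cone in $\hX$, and $\|A\|=\max_{a\in A}|a|$. A minus sign between sets always denotes subtraction in $\hX$.

\begin{lem}\label{lem:steiner}
There are bounded linear maps $\Lambda_n\colon\hX\to\hR^d$, $n\in\hN$, for which \eqref{key} holds.
\end{lem}

\begin{proof}
Let $\gamma$ be the standard Gaussian density on $\hR^d$, let $\{v_n\}$ enumerate $\hQ^d$, and set
\[
\Lambda_n\varphi:=\int\varphi(v_n+w)\,w\,\gamma(w)\,dw .
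\]
This map is linear and bounded, since $|\varphi(y)|\le\|\varphi\|\,|y|$. Fix $A\in\sK$ and put
\[
g(v):=\int A(v+w)\gamma(w)\,dw=\int A(y)\gamma(y-v)\,dy .
\]
Differentiating the last integral, we see that $g$ is $C^1$ and $\nabla g(v_n)=\Lambda_nA$. As $\nabla g$ is continuous, it suffices to show that its range is a dense subset of $A$.

Sublinearity gives $g(v+\lambda u)\le g(v)+\lambda A(u)$ for $\lambda>0$. Hence $\ip{\nabla g(v),u}\le A(u)$ for all $u$, that is, $\nabla g(v)\in A$.

Now let $a\in A$ and $\varepsilon>0$. Since $g(v)\ge\int\ip{a,v+w}\gamma(w)\,dw=\ip{a,v}$, the function $g(v)-\ip{a,v}+\varepsilon|v|^2$ attains its minimum at some $v_\varepsilon$, and comparison with $v=0$ gives $\varepsilon|v_\varepsilon|^2\le g(0)$. The gradient vanishes at $v_\varepsilon$, so
\[
|\nabla g(v_\varepsilon)-a|=2\varepsilon|v_\varepsilon|\le2\sqrt{\varepsilon g(0)}\longrightarrow0\qquad\text{as }\varepsilon\to0.\qedhere
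\]
\end{proof}

\subsection{Random Sets and Decomposable Hulls}\label{sec:dec}

A function $X$ from a measurable space to the nonempty closed subsets of $\hR^d$ is {\it measurable} if $\{X\cap C\neq\emptyset\}$ is measurable for every closed set $C$. For $\sK$-valued $X$, this is the same as Borel measurability into $\hX$. Indeed, taking half-spaces for $C$ makes each $X(u)$ measurable, and countably many evaluations generate the Borel $\sigma$-field of $\hX$. Conversely, $\{A\in\sK\colon A\cap C\ne\emptyset\}$ is closed in $\hX$.

Let $(\Omega,\cF,\hP)$ be a complete probability space, $\cG\subset\cF$ a sub-$\sigma$-field, and $p\in\{1,2\}$. We write $S^p_\cG(X)$ for the set of $x\in\hL^p_\cG(\Omega,\hR^d)$ with $x\in X$ a.s., and $\sL^2_\cG$ for the set of $\cG$-measurable, $\sK$-valued $X$ with $\hE\|X\|^2<\infty$. For $X\in\sL^2_\cG$, the set $S^p_\cG(X)$ does not depend on $p$, and we denote it by $S_\cG(X)$.

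For $V\subset\hL^p_\cG(\Omega,\hR^d)$, let $\dec_\cG V$ consist of the sums $\sum_i\mathbf 1_{D_i}x_i$, where $x_i\in V$ and $\{D_i\}\subset\cG$ is a finite partition of $\Omega$. Let $\cdec_\cG V$ be its closure in $\hL^p$. If $V\ne\emptyset$, then $\cdec_\cG V=S^p_\cG(X)$ for an a.s.\ unique $\cG$-measurable closed-valued $X$ \cite[\S\S1, 3]{HU}. The set-valued operations are all defined in this way, and we shall recognize them by the following standard observation (cf.\ \cite[\S1]{HU}).

\begin{lem}\label{lem:dec}
Let $X\in\sL^2_\cG$. Suppose that $V\subset S_\cG(X)$ contains a sequence $\{x_n\}$ with $X=\cl\{x_n\colon n\in\hN\}$ a.s.; for instance, suppose that it contains every $\Lambda_nX$. Then $\cdec_\cG V=S_\cG(X)$, for both $p=1$ and $p=2$.
\end{lem}

\begin{proof}
The set $S_\cG(X)$ is closed and contains $\dec_\cG V$. Conversely, given $x\in S_\cG(X)$, let $y_n(\omega)$ be the first of $x_1(\omega),\dots,x_n(\omega)$ that is nearest to $x(\omega)$. Then $y_n\in\dec_\cG V$, $|y_n|\le\|X\|$, and $y_n\to x$ a.s. Hence $y_n\to x$ in $\hL^p$.
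\end{proof}

\section{Set-Valued Stochastic Analysis in the Space $\hX$}

Let $B$ be an $m$-dimensional Brownian motion and $\hF=\{\cF_t\}_{t\in[0,T]}$ its augmented natural filtration. We write $\sL^2_\hF$ for the set of progressively measurable $\sK$-valued processes $\Phi$ with $\hE\int_0^T\|\Phi_s\|^2ds<\infty$. We write $S_\hF(\Phi)$ for the set of progressively measurable $\phi$ with $\phi\in\Phi$, $dt\times d\hP$-a.e.

The Bochner integral and the Bochner conditional expectation in $\hX$ are used with their usual properties \cite[\S\S1.2, 2.6]{HNVW}. In particular, if $L$ is either operation, then $L$ is linear, commutes with bounded linear maps, and satisfies $\|L\Xi\|\le L\|\Xi\|$.

\subsection{Integrals and Conditional Expectations}

For $\Phi\in\sL^2_\hF$, $0\le r\le t\le T$, and a random closed set $X$ with an integrable selection, the set-valued integral and conditional expectation used in \cite{AMW} are defined by
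\begin{align}
S^2_{\cF_t}\Big(\int_r^t\Phi_s\,ds\Big)&=\cdec_{\cF_t}\Big\{\int_r^t\phi_s\,ds\colon\phi\in S_\hF(\Phi)\Big\},\label{defint}\\
S^1_\cG\big(\hE[X|\cG]\big)&=\cl_{\hL^1}\big\{\hE[x|\cG]\colon x\in S^1_\cF(X)\big\}.\label{defce}
\end{align}
The set in braces in \eqref{defce} equals its own hull $\dec_\cG$, so the closure there may be replaced by $\cdec_\cG$.

\begin{prop}\label{prop:same}
Let $\Phi\in\sL^2_\hF$ and $X\in\sL^2_\cF$. The random sets defined by \eqref{defint} and \eqref{defce} belong to $\sL^2_{\cF_t}$ and $\sL^2_\cG$, respectively. They coincide a.s.\ with the pathwise Bochner integral of $\Phi$ and the Bochner conditional expectation of $X$.
\end{prop}

\begin{proof}
We treat both cases at once. Let $L$ be the Bochner operation, let $\Xi$ be $\Phi$ or $X$, and let $V$ be the set in braces. In the first case put $\cG=\cF_t$. Then $L\Xi$ is $\cG$-measurable, and $\|L\Xi\|\le L\|\Xi\|\in\hL^2$. For $u,w\in\hQ^d$ and a selection $\phi$ of $\Xi$, apply $L$ to the scalar inequalities
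\[
\Xi(u+w)\le\Xi(u)+\Xi(w),\qquad\ip{\phi,u}\le\Xi(u).
\]
The first shows that $L\Xi$ is a.s.\ subadditive, so $L\Xi\in\sL^2_\cG$. The second shows that $L\phi\in L\Xi$ a.s., so $V\subset S_\cG(L\Xi)$. Finally, $\Lambda_n\Xi$ is a selection of $\Xi$, whence $\Lambda_n(L\Xi)=L(\Lambda_n\Xi)\in V$. Lemma \ref{lem:dec} gives $\cdec_\cG V=S_\cG(L\Xi)$, as required.
\end{proof}

We no longer distinguish the two meanings of these symbols. Let $\cS^2(\hX)$ be the Banach space of continuous adapted $\hX$-valued processes $U$, up to indistinguishability, with norm $(\hE\sup_t\|U_t\|^2)^{1/2}$. Its $\sK$-valued elements form a closed subset $\cS^2(\sK)$, which is contained in $\sL^2_\hF$.

\begin{lem}\label{lem:cont}
For $\eta\in\hL^2_\cF(\Omega,\hX)$, the process $\{\hE[\eta|\cF_t]\}_{t\in[0,T]}$ has a modification in $\cS^2(\hX)$.
\end{lem}

\begin{proof}
For simple $\eta=\sum_i\mathbf 1_{D_i}\varphi_i$, take $\sum_i\hP(D_i|\cF_t)\varphi_i$, using that real martingales of $\hF$ have continuous modifications. Its norm is at most $\hE[\|\eta\|\,|\cF_t]$, so by Doob's inequality its $\cS^2$-norm is at most $2\|\eta\|_{\hL^2}$. This linear map extends to all $\eta$ by density. The extension is still a modification of $\hE[\eta|\cF_t]$, since conditional expectation is continuous on $\hL^2$.
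\end{proof}

\subsection{Martingales and Their Integral Representation}

A {\it set-valued martingale} is a progressively measurable closed-valued process $M$ such that each $M_t$ has an integrable selection and $M_s=\hE[M_t|\cF_s]$ a.s.\ for $s\le t$. For a nonempty set $\cR\subset\hR^d\times\hL^2_\hF([0,T]\times\Omega,\hR^{d\times m})$, the stochastic integral of \cite{AMW} is defined by
\begin{equation}\label{defsi}
S^2_{\cF_t}\Big(\int_{0-}^t\cR\circ dB\Big)=\cdec_{\cF_t}\Big\{x+\int_0^tz_s\,dB_s\colon(x,z)\in\cR\Big\}.
\end{equation}
We put $\pi[\cR]:=\{x\colon(x,z)\in\cR\text{ for some }z\}$.

\begin{prop}\label{prop:rep}
Let $\eta\in\sL^2_{\cF_T}$, $M_t=\hE[\eta|\cF_t]$, and $\cR:=\{(x,z)\colon x+\int_0^Tz_s\,dB_s\in\eta\text{ a.s.}\}$. Then $M_t=\int_{0-}^t\cR\circ dB$ a.s.\ for each $t$, and $\pi[\cR]=M_0$.
\end{prop}

\begin{proof}
By It\^o's representation theorem in $\hR^d$, the set in braces in \eqref{defsi} is
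\[
V_t=\{\hE[y|\cF_t]\colon y\in S_{\cF_T}(\eta)\}.
\]
It lies in $S_{\cF_t}(M_t)$ by \eqref{defce}, and it contains $\Lambda_nM_t=\hE[\Lambda_n\eta|\cF_t]$. So Lemma \ref{lem:dec} gives the first claim. In particular, $\pi[\cR]=V_0$ is a dense subset of the deterministic set $M_0$. It is also compact, being the image under $\hE$ of $S_{\cF_T}(\eta)$, which is bounded, closed and convex in $\hL^2$, hence weakly compact.
\end{proof}

\section{Well-Posedness of Set-Valued BSDEs}

Throughout this section we work under the hypotheses of \cite{AMW}, which are as follows.

\begin{assum}\label{ass}
The terminal value $\xi$ belongs to $\sL^2_{\cF_T}$, and $f\colon[0,T]\times\Omega\times\sK\to\sK$ satisfies:

(i) $f(\cdot,\cdot,A)$ is progressively measurable for each $A\in\sK$;

(ii) $f(\cdot,\cdot,\{0\})\in\sL^2_\hF$;

(iii) for some $K>0$, we have $h(f(t,\omega,A),f(t,\omega,C))\le Kh(A,C)$ for all $t,\omega,A,C$.
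\end{assum}

If $Y\in\sL^2_\hF$, then $\{f(s,Y_s)\}_{s\in[0,T]}\in\sL^2_\hF$. Indeed, progressive measurability follows by approximating $Y$ pointwise with simple $\sK$-valued processes, and $\|f(s,Y_s)\|\le\|f(s,\{0\})\|+K\|Y_s\|$.

\subsection{The Conditional Expectation Form}

\begin{defn}
A {\it solution} of \eqref{BSDE1} is a process $Y\in\sL^2_\hF$ for which \eqref{BSDE1} holds a.s.\ for each $t$.
\end{defn}

\begin{thm}\label{thm1}
Under Assumption \ref{ass}, the BSDE \eqref{BSDE1} has a solution $Y\in\cS^2(\sK)$. Every solution in $\sL^2_\hF$ is a modification of $Y$.
\end{thm}

\begin{proof}
For $Y\in\sL^2_\hF$, use Lemma \ref{lem:cont} to define two elements of $\cS^2(\hX)$:
\begin{equation}\label{Gamma}
M^Y_t:=\hE\Big[\xi+\int_0^Tf(s,Y_s)\,ds\ \Big|\ \cF_t\Big],\qquad
\Gamma_t(Y):=M^Y_t-\int_0^tf(s,Y_s)\,ds .
\end{equation}
For each $t$, $\Gamma_t(Y)$ is a.s.\ the right side of \eqref{BSDE1}. By Proposition \ref{prop:same}, both $M^Y_t$ and $\Gamma_t(Y)$ lie a.s.\ in $\sK$. Since the paths are continuous and $\sK$ is closed, $M^Y$ and $\Gamma(Y)$ belong to $\cS^2(\sK)$.

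For $Y,Y'\in\cS^2(\sK)$, put $\Delta(Y,Y'):=\sup_te^{4Kt}\|Y_t-Y'_t\|$. Then $\|\Delta(\cdot,\cdot)\|_{\hL^2}$ is a complete metric on $\cS^2(\sK)$, and
\[
\|\Gamma_t(Y)-\Gamma_t(Y')\|\le\hE\Big[\int_t^TKe^{-4Ks}\Delta(Y,Y')\,ds\ \Big|\ \cF_t\Big]\le\tfrac14\,e^{-4Kt}\,\hE[\Delta(Y,Y')|\cF_t].
\]
The two outer terms are continuous in $t$, so the inequality between them holds a.s.\ for all $t$ at once. Doob's inequality now gives
\[
\|\Delta(\Gamma(Y),\Gamma(Y'))\|_{\hL^2}\le\tfrac12\|\Delta(Y,Y')\|_{\hL^2}.
\]
Hence $\Gamma$ has a unique fixed point $Y\in\cS^2(\sK)$, and $Y$ solves \eqref{BSDE1}.

Let $Y'\in\sL^2_\hF$ be any solution. Then $\Gamma(Y')$ is a modification of $Y'$, so the two agree $dt\times d\hP$-a.e.\ by Fubini's theorem. Therefore $\Gamma(\Gamma(Y'))=\Gamma(Y')$, which forces $\Gamma(Y')=Y$.
\end{proof}

\subsection{The Form with a Martingale Term}

Consider next the equation
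\begin{equation}\label{BSDE2}
Y_t+M_T=\xi+\int_t^Tf(s,Y_s)\,ds+M_t,\qquad t\in[0,T].
\end{equation}

\begin{defn}
A {\it solution} of \eqref{BSDE2} is a pair $(Y,M)\in\sL^2_\hF\times\sL^2_\hF$ such that $M$ is a set-valued martingale, $\sup_t\|M_t\|$ is dominated by an element of $\hL^2$, $M_0=Y_0$, and \eqref{BSDE2} holds a.s.\ for each $t$.
\end{defn}

\begin{thm}\label{thm2}
Under Assumption \ref{ass}, let $Y$ be the process of Theorem \ref{thm1}. Then $(Y,M^Y)$ solves \eqref{BSDE2}, and every solution is a modification of this pair.
\end{thm}

\begin{proof}
By Proposition \ref{prop:same}, $M^Y\in\cS^2(\sK)$ is a set-valued martingale. The identity $Y=\Gamma(Y)$ gives $M^Y_0=Y_0$. Together with $M^Y_T=\xi+\int_0^Tf(s,Y_s)\,ds$, it also gives \eqref{BSDE2}.

Let $(Y',M')$ be a solution. In $\hX$, the equation reads $Y'_t=\xi+\int_t^Tf(s,Y'_s)\,ds-(M'_T-M'_t)$. Conditioning on $\cF_t$ shows that $Y'$ solves \eqref{BSDE1}, so $Y'$ is a modification of $Y$. At $t=0$, the equation and $M'_0=Y'_0$ give $M'_T=M^Y_T$. Hence $M'_t=M^Y_t$ a.s.\ for each $t$.
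\end{proof}

\subsection{The Form with a Stochastic Integral}

The last equation is
\begin{equation}\label{BSDE3}
Y_t+\int_{0-}^T\cR\circ dB=\xi+\int_t^Tf(s,Y_s)\,ds+\int_{0-}^t\cR\circ dB,\qquad t\in[0,T].
\end{equation}

\begin{defn}\label{def3}
A {\it solution} of \eqref{BSDE3} is a pair $(Y,\cR)$, with $Y\in\sL^2_\hF$ and $\cR$ as in \eqref{defsi}, such that $Y_0=\pi[\cR]$ and \eqref{BSDE3} holds a.s.\ for each $t$. We call it a {\it martingale solution} if $\{\int_{0-}^t\cR\circ dB\}_{t\in[0,T]}$ has a modification that is a convex-valued set-valued martingale.
\end{defn}

\begin{thm}\label{thm3}
Under Assumption \ref{ass}, the BSDE \eqref{BSDE3} has a martingale solution $(Y,\cR)$. If $(Y',\cR')$ is another martingale solution, then $Y'_t=Y_t$ and $\int_{0-}^t\cR'\circ dB=\int_{0-}^t\cR\circ dB$ a.s.\ for each $t$.
\end{thm}

\begin{proof}
Existence follows from Theorem \ref{thm2} and Proposition \ref{prop:rep} with $\eta=M^Y_T$.

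Let $(Y',\cR')$ be a martingale solution and $I_t:=\int_{0-}^t\cR'\circ dB$. Since $\cF_0$ is trivial, $I_0=\cl\pi[\cR']=Y'_0$. At $t=0$, the equation therefore reads $Y'_0+I_T=M^{Y'}_T+Y'_0$. Thus the closed convex set $I_T$ is bounded, and cancellation in $\hX$ gives $I_T=M^{Y'}_T$. By the martingale property, $I$ is a modification of $M^{Y'}$. So $(Y',M^{Y'})$ solves \eqref{BSDE2}, and Theorem \ref{thm2} applies.
\end{proof}

The uniqueness class in Theorem \ref{thm3} cannot be enlarged, since any solution satisfying its conclusion is a martingale solution. The next example shows that other solutions do exist, and that neither the martingale property nor convexity can be omitted.

\begin{eg}\label{eg}
Let $d=m=1$, $f\equiv\{0\}$ and $\xi=[-1,1]$, so that $Y_t=M^Y_t=[-1,1]$ for all $t$.

(i) Write $\mu_t:=\hE[\operatorname{sgn}B_T|\cF_t]=\int_0^tz_s\,dB_s$, and let $\cR':=\{(0,\lambda z)\colon|\lambda|\le1\}$. By Lemma \ref{lem:dec},
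\[
Y'_t:=\int_{0-}^t\cR'\circ dB=\big[-|\mu_t|,\,|\mu_t|\big].
\]
We have $Y'\in\cS^2(\sK)$, $Y'_0=\{0\}=\pi[\cR']$ and $Y'_T=\xi$. Both sides of \eqref{BSDE3} equal $Y'_t+\xi$, so $(Y',\cR')$ is a solution. However, $|\mu_t|<1$ for $t<T$, so $Y'_t\ne Y_t$ for every $t<T$.

(ii) Let $\cR'':=\{(x,z)\colon|x+\int_0^Tz_s\,dB_s|=1\text{ a.s.}\}$ and $I_t:=\int_{0-}^t\cR''\circ dB$, so that $I_T=\{-1,1\}$. For $t<T$, each $a\in[-1,1]$ is the mean of a $\pm1$-valued function of $B_T-B_t$. Hence $\pi[\cR'']=[-1,1]$, and Lemma \ref{lem:dec} gives $I_t=\hE[I_T|\cF_t]=[-1,1]$. Thus $I$ is a martingale, and $(Y,\cR'')$ is a solution because both sides of \eqref{BSDE3} equal $[-2,2]$. However, $I_T\neq M^Y_T$.
\end{eg}

\begin{rem}
The proof also describes the solution through classical BSDEs. Put $y^n:=\Lambda_nY$, and let $z^n$ be the It\^o integrand of the $\hR^d$-valued martingale $\Lambda_nM^Y$. Apply $\Lambda_n$ to \eqref{BSDE2} and use \eqref{key}. Outside a single null set we obtain, for all $t$ and $n$,
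\[
y^n_t=\Lambda_n\xi+\int_t^T\Lambda_nf(s,Y_s)\,ds-\int_t^Tz^n_s\,dB_s,\qquad Y_t=\cl\{y^k_t\colon k\in\hN\}.
\]
\end{rem}

\end{document}
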